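\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Automorphism groups of framed VOAs]{Automorphism groups of holomorphic framed vertex operator algebras}
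\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the full automorphism group $G$ of a holomorphic framed vertex operator algebra $V$ with $V_1=0$ and arbitrary central charge. We prove that $G$ has no nontrivial normal subgroup of odd order, and that the components of $G$ move pairwise disjoint parts of a Virasoro frame, each of size at most $128$. Consequently only finitely many simple groups arise from components. As an application, we show that the moonshine vertex operator algebra has only finitely many framed analogues: if $G$ has no nontrivial normal $2$-subgroup, then $V$ is a tensor product of algebras with almost simple automorphism groups and central charges $24$, $32$, $40$ or $64$. A factor of central charge $64$ must have automorphism group $O^+_{16}(2)$.
\end{abstract}

\maketitle

\section{Introduction}

A simple vertex operator algebra (VOA) is called framed if its conformal vector is a sum of mutually orthogonal Ising vectors $e^1,\dots,e^r$. These vectors form a Virasoro frame, and the central charge is $r/2$. The leading example is the moonshine VOA $V^\natural$, whose automorphism group is the Monster \cite{FLM} and which has frames of size $48$ \cite{DMZ}. Dong, Griess and H\"ohn \cite{DGH} attached a pair of binary codes to every frame. Miyamoto \cite{M2} rebuilt $V^\natural$ from such codes and proved that a framed VOA with $V_1=0$ has a finite automorphism group. His construction also gives an infinite series of holomorphic framed VOAs with finite automorphism groups. This raises two questions. What do these groups look like? Is the Monster the first of infinitely many simple groups that can be obtained from frames?

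The subgroups that preserve a frame are well studied. The pointwise frame stabilizer was determined by Lam and Yamauchi \cite{LY2}, and Lam and Shimakura \cite{LS} described the setwise stabilizer for frames that come from $4$-frames of lattices. The full automorphism group is known in particular cases. In central charge $24$, the only holomorphic framed VOA with $V_1=0$ is $V^\natural$ \cite{LY1}. In central charge $32$, the $\Z_2$-orbifold of the Barnes--Wall lattice VOA has automorphism group $2^{27}.E_6(2)$ \cite{Sh}; unlike the Monster, this group has a large normal $2$-subgroup.

On the group-theoretic side, Sakuma \cite{Sa} proved that a product of two Miyamoto involutions has order at most $6$, and Matsuo \cite{Ma} classified the groups generated by the involutions of Ising vectors of $\sigma$-type. According to \cite[Section 7]{GS}, Parker and Turner have recently classified the almost simple $6$-transposition groups. We do not use that classification. It contains infinite families, such as the symmetric groups, so it does not by itself answer the questions above.

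\medskip

In this article, $V$ is a holomorphic framed VOA with $V_1=0$ of any central charge, and $G=\Aut(V)$. Recall that a component of $G$ is a subnormal quasisimple subgroup. Our first main result (Theorem \ref{ThmA}) describes the generalized Fitting subgroup of $G$.
\begin{enumerate}
\item The group $G$ has no nontrivial normal subgroup of odd order.
\item Distinct components of $G$ move disjoint subsets of the frame, and each of these subsets has at most $128$ elements.
\item The simple quotients of the components belong to a finite set of groups that does not depend on $V$.
\end{enumerate}
Thus $G$ either has a self-centralizing normal $2$-subgroup, or has a component that lives in central charge at most $64$.

Our second main result (Theorem \ref{ThmB}) answers the second question in the negative. Suppose that $G$, like the Monster, has no nontrivial normal $2$-subgroup. Then $V$ is a tensor product of holomorphic framed VOAs with almost simple automorphism groups, and each factor has central charge $24$, $32$, $40$ or $64$. In particular there are only finitely many possible factors. A factor of central charge $24$ is $V^\natural$. A factor of central charge $64$ has automorphism group $O_{16}^+(2)$, and its $\frac1{16}$-code is the Reed--Muller code $\RM(2,7)$.

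The proofs play two facts against each other. First, every nontrivial character of the group generated by the Miyamoto involutions of the frame takes the value $-1$ on at least eight of them, while no two of them can invert a common element of odd order. This gives (1). Second, the inner products of an Ising vector with the frame have a fixed sum, which is the identity behind Miyamoto's finiteness theorem. We use it to separate the components, and then to show that a component with large support contains many commuting pairs of Miyamoto involutions. A theorem of Burness and Guralnick \cite{BG} on fixed point ratios then identifies such a component. The main results therefore depend on the classification of finite simple groups.

\begin{remark}
The classification is not complete. We do not decide which of the central charges $32$, $40$ and $64$ occur in Theorem \ref{ThmB}, and we do not list the finite set of groups in (3).
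\end{remark}

\medskip

\paragraph{\bf Notation and terminology}
\begin{center}
\begin{tabular}{ll}
$\la u,v\ra$ & $2^{10}(u,v)$, where $(\cdot,\cdot)$ is the normalized invariant form on $V$.\\
$u\cdot v$ & The Griess product $u_{(1)}v$ on $V_2$.\\
$(C,D)$ & The structure codes of the frame $\{e^1,\dots,e^r\}$.\\
$E$ & The group generated by $\tau_i=\tau_{e^i}$, $1\le i\le r$.\\
$I(L)$ & The set of indices $i$ such that $e^i$ is moved by the component $L$.\\
$\bar L$ & The simple quotient $L/Z(L)$ of a component $L$.\\
$O_2(G)$ & The largest normal $2$-subgroup of $G$.\\
$t_i$ & The automorphism of $\bar L$ induced by $\tau_i$.\\
$X$ & The set of Ising vectors in the real form $V_\R$.\\
$|g|$ & The order of a group element $g$.\\
\end{tabular}
\end{center}

\section{Framed vertex operator algebras}

This section collects the facts on framed VOAs that we need. All VOAs are over $\C$.

\begin{definition}
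A Virasoro vector $e$ is an \emph{Ising vector} if it generates the simple Virasoro VOA $L(\hf,0)$. A simple VOA $V$ is \emph{framed} if its conformal vector is a sum $\omega=e^1+\dots+e^r$ of mutually orthogonal Ising vectors.
\end{definition}

Let $e$ be an Ising vector of $V$. The Miyamoto involution $\tau_e\in\Aut(V)$ acts by $-1$ on the submodules $L(\hf,\frac1{16})$ and trivially on $L(\hf,0)$ and $L(\hf,\hf)$. The automorphism $\sigma_e$ of the fixed point subalgebra $V^{\tau_e}$ acts by $-1$ on $L(\hf,\hf)$ and trivially on $L(\hf,0)$ \cite{M1}. We have $g\tau_eg^{-1}=\tau_{ge}$ for $g\in\Aut(V)$.

Fix a frame and put $\tau_i=\tau_{e^i}$ and $E=\la\tau_1,\dots,\tau_r\ra$. For $\alpha\in\Z_2^r$, let $V^\alpha$ be the subspace on which each $\tau_i$ acts by $(-1)^{\alpha_i}$. The words with $V^\alpha\ne0$ form a linear code $D$. The subalgebra $V^0$ is the code VOA of the code $C$ of those $\gamma\in\Z_2^r$ for which $\bigotimes_iL(\hf,\gamma_i/2)$ occurs in $V$. The pair $(C,D)$ is the pair of \emph{structure codes}. For $\xi\in\Z_2^r$, the product $\tau_\xi=\prod_i\tau_i^{\xi_i}$ is trivial if and only if $\xi\in D^\perp$.

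\begin{theorem}\label{basic}
Let $V$ be a framed VOA with structure codes $(C,D)$.
\begin{enumerate}
\item $V$ is rational, $C_2$-cofinite and of CFT type. All weights in $D$ are divisible by $8$. We have $C\subset D^\perp$, with equality if and only if $V$ is holomorphic \cite{DGH,M2}.
\item The pointwise stabilizer of the frame is a finite $2$-group \cite{DGH,LY2}.
\item If $V_1=0$, then $\Aut(V)$ is finite \cite{M2}.
\item $V$ is a simple current extension of $V^0$ \cite{LY2}. Since such an extension is determined by its module structure \cite{DM1}, there are only finitely many framed VOAs for each $r$.
\item If $V$ is holomorphic and $V_1=0$, then $16$ divides $r$ and $r\ge48$ \cite{DM2}. If moreover $r=48$, then $V\cong V^\natural$ \cite{LY1}.
\end{enumerate}
\end{theorem}

The group $E$ acts faithfully on $V$, so its character group is $D$. Hence we have the following.

\begin{lemma}\label{eight}
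Every nontrivial character of $E$ takes the value $-1$ on $\tau_i$ for at least eight indices $i$.
\end{lemma}

\emph{From now on, $V$ is a holomorphic framed VOA with $V_1=0$, and $G=\Aut(V)$.}

The subVOA generated by the frame is completely unitary \cite{Gu}, so its unitary structure extends to $V$ \cite{CGGH}. Since $G$ is finite, it preserves this structure \cite[Theorem 5.21]{CKLW}. Thus $V$ has a $G$-invariant real form $V_\R$ that contains the frame and on which the invariant form is positive definite.

\begin{notation}
Let $X$ be the set of Ising vectors in $V_\R$. For $u,v\in V_2$ put $u\cdot v=u_{(1)}v$ and $\la u,v\ra=2^{10}(u,v)$. Then $f\cdot f=2f$ and $\la f,f\ra=\la f,\omega\ra=256$ for $f\in X$. In particular,
\begin{equation}\label{sum}
\sum_{i=1}^r\la f,e^i\ra=256\qquad\text{for all } f\in X.
\end{equation}
\end{notation}

The Norton inequality $\la u\cdot u,v\cdot v\ra\ge\la u\cdot v,u\cdot v\ra$ holds on $(V_\R)_2$ \cite{M1}. If $\eta\in(V_\R)_2$ satisfies $\eta\cdot\eta=2\eta$, then so does $\omega-\eta$. Taking $u=f$ and $v=\omega-\eta$, we obtain
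\begin{equation}\label{norton}
\la f,\eta\ra\le256\qquad\text{for all } f\in X.
\end{equation}

\section{Ising vectors and Miyamoto involutions}

We first show that an Ising vector is determined by its involution. For $V^\natural$ this is well known (cf.\ \cite{M2,Y}).

\begin{proposition}\label{inj}
For $e\in X$ we have $\tau_e\ne1$, and the map $e\mapsto\tau_e$ is injective on $X$. In particular, $g\in G$ fixes $e$ if and only if it commutes with $\tau_e$.
\end{proposition}

\begin{proof}
Put $\tau=\tau_e$ and write $V^\tau=L(\hf,0)\otimes W_0\oplus L(\hf,\hf)\otimes W_{1/2}$. By \cite[Section 3]{Y}, $W_0\oplus W_{1/2}$ is a vertex operator superalgebra, and $V^\tau$ is the even part of its tensor product with the free fermion $L(\hf,0)\oplus L(\hf,\hf)$. The odd part
\[
N=L(\hf,\hf)\otimes W_0\ \oplus\ L(\hf,0)\otimes W_{1/2}
\]
is a $V^\tau$-module with weights in $\hf+\Z$. Since $V$ is holomorphic, this forces $\tau\ne1$.

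As $V_1=0$, the weights of $W_{1/2}$ are at least $3/2$. So the lowest weight space of $N$ is spanned by $\psi\otimes\mathbf 1$, where $\psi$ is a highest weight vector of $L(\hf,\hf)$. We have
\[
(V^\tau)_2=\C e\ \oplus\ \mathbf 1\otimes(W_0)_2\ \oplus\ \psi\otimes(W_{1/2})_{3/2}.
\]
The last two summands are orthogonal to $e$, and their zero modes annihilate $\psi\otimes\mathbf 1$. Hence the zero mode of $v\in(V^\tau)_2$ acts on $\psi\otimes\mathbf 1$ by the scalar $2(v,e)$.

There is a unique irreducible $\tau$-twisted $V$-module \cite{DLM}. It is the sum of two irreducible $V^\tau$-modules whose weights differ by $\hf$ modulo $\Z$, and every irreducible $V^\tau$-module occurs in it or in $V$ \cite{CM,DRX}. So $V^\tau$ has only one irreducible module with weights in $\hf+\Z$, and the linear form $v\mapsto2(v,e)$ on $(V^\tau)_2$ depends only on $\tau$. If $\tau_f=\tau_e$, then $v=e-f$ lies in $(V^\tau)_2$, and we get $(e-f,e-f)=0$.
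\end{proof}

For distinct $e,f\in X$, define $p_0=e$, $p_1=f$ and $p_{k+1}=\tau_{p_k}p_{k-1}$. Then
\begin{equation}\label{dihedral}
\tau_{p_k}=(\tau_f\tau_e)^k\tau_e .
\end{equation}

\begin{theorem}[\cite{Sa,IPSS}]\label{sakuma}
The pair $(e,f)$ has one of the following types. For a type $nZ$, the sequence $(p_k)$ has period $n$.
\[
\begin{array}{c|cccccccc}
\text{type}&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
\la e,f\ra&32&0&13&4&8&4&6&5
\end{array}
\]
The pairs $(p_k,p_{k+2})$ have type $2B$, $2A$ or $3A$ when $(e,f)$ has type $4A$, $4B$ or $6A$, respectively. In type $6A$ the pairs $(p_k,p_{k+3})$ have type $2A$. In type $2B$ we have $e\cdot f=0$.
\end{theorem}

By Proposition \ref{inj} and \eqref{dihedral}, \emph{the period $n$ is the order of $\tau_e\tau_f$}. In particular $|\tau_e\tau_f|\le6$, and $\la e,f\ra\ge4$ whenever $\tau_e$ and $\tau_f$ do not commute.

If $(e,f)$ has type $2A$, then $h=\sigma_ef$ lies in $X$, and
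\begin{equation}\label{triple}
e\cdot f=\tfrac14(e+f-h),\qquad \tau_e\tau_f\tau_h=1
\end{equation}
(see \cite{Sa,LY3}). The relation between $e,f,h$ is symmetric. We call $\{e,f,h\}$ a \emph{$2A$-triple} and $h$ the \emph{third vector} of $(e,f)$.

The next lemma is a familiar fact about $\sigma$-involutions (cf.\ \cite{Ma}).

\begin{lemma}\label{two}
Let $\{e,f,h\}$ be a $2A$-triple, and let $w\in X$ be a further vector such that $\tau_w$ commutes with $\tau_e$ and $\tau_f$. Then $w$ is either orthogonal to $e$, $f$ and $h$, or it has type $2A$ with two of them and is orthogonal to the third.
\end{lemma}

\begin{proof}
The involution $\tau_w$ also commutes with $\tau_h$, so each of the three pairs has type $2A$ or $2B$. If $w$ is orthogonal to $e$ and $f$, then $\la w,e\cdot f\ra=\la w\cdot e,f\ra=0$, and $w$ is orthogonal to $h$ by \eqref{triple}. Suppose that all three pairs have type $2A$. Then $\sigma_w$ maps $\{e,f,h\}$ to a $2A$-triple with involutions $\tau_w\tau_e$, $\tau_w\tau_f$, $\tau_w\tau_h$. Their product is $\tau_w\ne1$, contrary to \eqref{triple}.
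\end{proof}

\begin{lemma}\label{star}
Let $f_1,\dots,f_m\in X$ be pairwise of type $2A$, and assume that no three of them form a $2A$-triple. If some $f\in X$ has type $3A$ with every $f_j$, then $m\le29$.
\end{lemma}

\begin{proof}
Let $h_{jk}$ be the third vector of $(f_j,f_k)$, and let $j,k,l,l'$ be distinct. By Lemma \ref{two}, $f_l$ is orthogonal to $h_{jk}$, and then $h_{jk}$ is orthogonal to $h_{ll'}$. Applying $\sigma_{f_j}$ to $\{f_k,f_l,h_{kl}\}$, we see that $\{h_{jk},h_{jl},h_{kl}\}$ is a $2A$-triple. So each vector of the set $Y=\{f_j\}\cup\{h_{jk}\}$ lies in $m-1$ triples contained in $Y$ and is orthogonal to the remaining vectors of $Y$. By \eqref{triple}, the vector
\[
\eta=\frac4{m+3}\sum_{y\in Y}y
\]
satisfies $\eta\cdot y=2y$ for $y\in Y$, and hence $\eta\cdot\eta=2\eta$. (This is the conformal vector of type $A_m$ in \cite{DLMN}.)

In type $3A$ we have $f_j=\tau_f\tau_{f_j}f$. Hence $\tau_{f_j}f\ne\tau_{f_k}f$ for $j\neq k$. Thus $\tau_{h_{jk}}=\tau_{f_j}\tau_{f_k}$ moves $f$, and $\la f,h_{jk}\ra\ge4$. Now \eqref{norton} gives
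\[
\frac4{m+3}\bigl(13m+2m(m-1)\bigr)\le256,
\]
and so $m\le29$.
\end{proof}

\section{Subgroups of odd order and components}

In this section, we study the action of $E$ on subgroups of $G$.

\begin{lemma}\label{invert}
If $i\ne j$, then no nontrivial element of odd order in $G$ is inverted by both $\tau_i$ and $\tau_j$.
\end{lemma}

\begin{proof}
Suppose that $a$ is such an element. The involution $z=\tau_j\tau_i$ commutes with $a$. Put $f=ae^j$. Then $\tau_f\tau_i=a^2z$ has order $2|a|$. So $|a|=3$, and $(e^i,f)$ has type $6A$. By \eqref{dihedral}, $\tau_{p_3}=z\tau_i=\tau_j$. Hence $p_3=e^j$, and $(e^i,e^j)$ has type $2A$. This is a contradiction.
\end{proof}

\begin{proposition}\label{odd}
The group $E$ normalizes no nontrivial subgroup of odd order of $G$. In particular, $G$ has no nontrivial normal subgroup of odd order.
\end{proposition}

\begin{proof}
Let $N$ be a subgroup of odd order normalized by $E$. It is generated by the subgroups $C_N(E_0)$ with $|E:E_0|=2$ \cite[Chapter 8]{KS}. If $E$ acts nontrivially on some $C_N(E_0)$, then all elements of $E\setminus E_0$ invert one and the same nontrivial element of $C_N(E_0)$. This contradicts Lemmas \ref{eight} and \ref{invert}. So $N$ centralizes $E$ and fixes the frame pointwise. By Theorem \ref{basic} (2), $N=1$.
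\end{proof}

Let $L$ be a component of $G$ and put $\bar L=L/Z(L)$. We use the standard properties of components \cite[Section 6.5]{KS}: distinct components commute, and an automorphism of $L$ that is trivial on $\bar L$ is trivial. By Proposition \ref{odd}, $Z(L)$ is a $2$-group. So each element of odd order in $\bar L$ has a unique preimage of odd order in $L$.

\begin{proposition}\label{normalize}
The group $E$ normalizes every component of $G$.
\end{proposition}

\begin{proof}
Suppose that $\tau_1$ maps a component $L$ to $L'\ne L$. For $g\in L$ put $g'=\tau_1g\tau_1\in L'$. The element $g'g^{-1}=\tau_{e^1}\tau_{ge^1}$ has order at most $6$, and this order is divisible by the order of $g$ in $\bar L$. So $\bar L$ is a simple $\{2,3,5\}$-group, that is, $\Alt_5$, $\Alt_6$ or $U_4(2)$ (by \cite{He} and the classification). The last group has elements of order $9$, so $\bar L\cong\Alt_5$ or $\Alt_6$.

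If $\tau_1$ moved a further component $M\ne L,L'$, we could take $g\in L$ of order $3$ and $h\in M$ of order $5$, and $\tau_{e^1}\tau_{ghe^1}$ would have order $15$. So $L$ and $L'$ are the only components moved by $\tau_1$. As $E$ is abelian, it preserves $\{L,L'\}$. By Lemma \ref{eight}, the set $I$ of indices $i$ for which $\tau_i$ interchanges $L$ and $L'$ has at least eight elements.

Let $i,j\in I$ be distinct. If $\tau_i\tau_j$ centralizes a nontrivial element $g\in L$ of odd order, then both $\tau_i$ and $\tau_j$ invert $g\,\tau_ig^{-1}\tau_i$, contrary to Lemma \ref{invert}. So $\tau_i\tau_j$ induces an involution of $\bar L$ that centralizes no nontrivial element of odd order. Every outer involution of $\Alt_5$ or $\Alt_6$ centralizes an element of order $3$ or $5$ \cite{ATLAS}. Therefore the $\tau_1\tau_i$, $i\in I$, induce distinct elements of an elementary abelian $2$-subgroup of $\bar L$. Such a subgroup has order at most $4$, a contradiction.
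\end{proof}

\begin{notation}
The \emph{support} of a component $L$ is the set $I(L)$ of indices $i$ such that $L$ moves $e^i$. Equivalently, $\tau_i$ does not centralize $L$. For $i\in I(L)$, let $t_i\in\Aut(\bar L)$ be the involution induced by $\tau_i$.
\end{notation}

\begin{lemma}\label{support}
Let $L$ be a component of $G$.
\begin{enumerate}
\item The set $I(L)$ is not empty.
\item No two of the $t_i$, $i\in I(L)$, invert a common nontrivial element of odd order of $\bar L$. The $t_i$ are pairwise distinct.
\item Every nontrivial character of $\la t_i\mid i\in I(L)\ra$ takes the value $-1$ on at least eight of the $t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Theorem \ref{basic} (2), and (3) from Lemma \ref{eight}. The first claim of (2) follows from Lemma \ref{invert}. By the Baer--Suzuki theorem \cite[Section 6.7]{KS}, each $t_i$ inverts some nontrivial element of odd order of $\bar L$. This gives the second claim.
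\end{proof}

\section{Supports of components}

We now prove that the supports of the components are disjoint and have bounded size.

\subsection{Distinct components have disjoint supports}

Let $L$ and $M$ be distinct components. Suppose that $e\in X$ is a vector such that $\tau_e$ normalizes both $L$ and $M$ and centralizes neither. For $x\in LM$ put
\[
d(x)=\tau_{xe}\tau_e=x\tau_ex^{-1}\tau_e .
\]
For $x\in L$ and $y\in M$ we have $d(x)\in L$, $d(y)\in M$ and $d(xy)=d(x)d(y)$.

\begin{lemma}\label{link}
The following hold, and so do the statements with $L$ and $M$ interchanged.
\begin{enumerate}
\item The involution $\tau_e$ inverts an element of order $3$ of $L$.
\item For $x\in L$ we have $|d(x)|\le3$. The pair $(e,xe)$ has type $2A$ if $|d(x)|=2$, and type $3A$ if $|d(x)|=3$.
\item If $x\in L$, $y\in M$ and $d(x),d(y)$ are distinct involutions, then $e$ is orthogonal to $xye$.
\end{enumerate}
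\end{lemma}

\begin{proof}
By the Baer--Suzuki theorem, $\tau_e$ inverts nontrivial elements $a\in L$ and $b\in M$ of odd order. Then $d(a)=a^2$ and $d(b)=b^2$. By the $Z^*$-theorem \cite{Gl}, the automorphism of $\bar L$ induced by $\tau_e$ commutes with another of its conjugates. So there is $x_0\in L$ such that $d(x_0)$ has order $2$ modulo $Z(L)$. Choose $y_0\in M$ in the same way.

Since $L\cap M$ is a $2$-group, the order of $d(xb)=d(x)b^2$ is the least common multiple of $|d(x)|$ and $|b|$. This order is at most $6$. Taking $x=x_0$, we find $|b|=3$. It follows that $|d(x)|\in\{1,2,3,6\}$ for all $x\in L$. In particular $d(x_0)$ is an involution outside $Z(L)$. The same holds with $L$ and $M$ interchanged. This proves (1).

If $|d(x)|=2$, then $(e,xbe)$ has type $6A$, and $p_3=xe$ by \eqref{dihedral}. So $(e,xe)$ has type $2A$. If $|d(x)|=3$, then $(e,xy_0e)$ has type $6A$ and $p_4=xe$. So $(e,xe)$ has type $3A$.

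Next we prove (3). Let $h$ be the third vector of $(e,xe)$. Since $\tau_h=d(x)\in L$, the vector $h$ is fixed by $M$. So $\{ye,xye,h\}$ is a $2A$-triple. The vector $e$ has type $2A$ with $ye$ and with $h$, and $e\ne xye$ because $d(x)d(y)\ne1$. By Lemma \ref{two}, $e$ is orthogonal to $xye$.

It remains to exclude $|d(x)|=6$. In that case the vector $p_3$ of the pair $(e,xe)$ has the form $x'e$ with $x'\in L$ and $d(x')=d(x)^3$. Since $d(y_0)\notin L$, the element $d(x)d(y_0)$ has order $6$, and its cube is $d(x')d(y_0)$. So $(e,xy_0e)$ has type $6A$ with $p_3=x'y_0e$. Then $(e,x'y_0e)$ has type $2A$, contrary to (3).
\end{proof}

\begin{proposition}\label{disjoint}
If $L$ and $M$ are distinct components of $G$, then $I(L)\cap I(M)=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $1\in I(L)\cap I(M)$ and put $e=e^1$. Lemma \ref{link} applies to $e$ and to all its $LM$-conjugates. Choose $a\in L$ and $b\in M$ of order $3$ inverted by $\tau_1$, and put
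\[
u=(1-a)(1-b)e=e-ae-be+abe .
\]
By \eqref{sum} and Lemma \ref{link} (2),
\begin{equation}\label{test}
\sum_{j=1}^r\la u,e^j\ra=0,\qquad \la u,e^1\ra\ge256-13-13+4=234 .
\end{equation}

\emph{Step 1: the terms with $j\ne1$.} If $a$ or $b$ fixes $e^j$, then $\la u,e^j\ra=0$. Assume that both move $e^j$, and put $\rho=\tau_1\tau_j$. Then $\tau_{ae}\tau_j=a^{-1}\rho$, $\tau_{be}\tau_j=b^{-1}\rho$ and $\tau_{abe}\tau_j=(ab)^{-1}\rho$. The squares of these three elements are
\[
\alpha=a^{-1}\tau_ja\tau_j\in L,\qquad \beta=b^{-1}\tau_jb\tau_j\in M,\qquad \alpha\beta .
\]
We have $\alpha\notin Z(L)$. Indeed, otherwise $\tau_ja\tau_j=a\alpha$ has odd order, so $\alpha=1$ and $a$ fixes $e^j$. Likewise $\beta\notin Z(M)$.

The vector $\tau_jae$ is $L$-conjugate to $ae$, and $\alpha=\tau_{ae}\tau_{\tau_jae}$. So $|\alpha|\in\{2,3\}$ by Lemma \ref{link} (2), and similarly $|\beta|\in\{2,3\}$. Since $|\tau_{abe}\tau_j|\le6$, we must have $|\alpha|=|\beta|$. By Lemma \ref{support} (2), $\rho$ acts nontrivially on $M$. Hence $a^{-1}\rho$ has even order, and this order is $2|\alpha|$. Similarly $|b^{-1}\rho|=2|\beta|$.

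Suppose that $|\alpha|=2$. By Lemma \ref{link} (2), $(ae,\tau_jae)$ has type $2A$, so $(ae,e^j)$ has type $4B$. So does $(be,e^j)$. By Lemma \ref{link} (3) applied to $abe$, the vectors $abe$ and $\tau_jabe$ are orthogonal, so $(abe,e^j)$ has type $4A$. Thus $\la u,e^j\ra=-4-4+8=0$.

Suppose that $|\alpha|=3$. Then $(ae,e^j)$ and $(be,e^j)$ have type $6A$, and $\la u,e^j\ra\ge-5-5+4=-6$.

Let $J$ be the set of indices $j$ of this last kind. By \eqref{test}, $|J|\ge39$.

\emph{Step 2: the vectors $e^j$, $j\in J$.} Fix $j\in J$. The vector $p_3$ of the pair $(e^j,ae)$ lies in the $L$-orbit of $e$; write it as $xe$ with $x\in L$. It has type $2A$ with $e^j$ and type $3A$ with $ae$. By \eqref{dihedral},
\[
\tau_{xe}=(a^{-1}\rho)^3\tau_j=\alpha a^{-1}\tau_1 .
\]
In the same way, the pair $(e^j,be)$ gives a vector $ye$, $y\in M$, which has type $2A$ with $e^j$ and satisfies $\tau_{ye}=\beta b^{-1}\tau_1$. Then $(\tau_{abe}\tau_j)^3\tau_j=\tau_{xye}$. As $\tau_{abe}\tau_j$ has order $3$ or $6$,
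\begin{equation}\label{alt}
\text{either } e^j=xye, \text{ or } (e^j,xye)\text{ has type }2A.
\end{equation}

We claim that $|d(x)|=2$. We have $xe\ne e$, because $e$ is orthogonal to $e^j$. Suppose that $|d(x)|=3$, so that $\la e,xe\ra=13$. The automorphism $\sigma_{e^j}$ fixes $e$ and maps $xe$ to a vector $w$ with $\tau_w=\tau_{xe}\tau_j$. Since $\tau_j$ commutes with $\tau_1$ and $\tau_{xe}$, the element $\tau_w\tau_1=d(x)\tau_j$ has order $6$. So $\la e,w\ra=5$. But $\sigma_{e^j}$ preserves inner products, a contradiction. This proves the claim.

Let $h$ be the third vector of $(e,xe)$. It is fixed by $M$, so $h\ne e^j$ and $\{ye,xye,h\}$ is a $2A$-triple. The vector $e^j$ is orthogonal to $e$ and has type $2A$ with $xe$. By Lemma \ref{two}, it has type $2A$ with $h$. It also has type $2A$ with $ye$, so Lemma \ref{two} rules out the second case of \eqref{alt}. Hence $e^j=xye$.

Put $f_j=xe$. Since $y$ centralizes $L$, the involution $\tau_{f_j}$ induces $t_j$ on $\bar L$.

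\emph{Step 3.} For distinct $j,k\in J$, the element $\tau_{f_j}\tau_{f_k}\in L$ has order at most $3$ by Lemma \ref{link} (2), and it induces the involution $t_jt_k$ on $\bar L$. So $(f_j,f_k)$ has type $2A$. Its third vector is fixed by $M$, and therefore is none of the $f_l$. The vector $ae$ has type $3A$ with every $f_j$. Lemma \ref{star} now gives $|J|\le29$, a contradiction.
\end{proof}

\subsection{Components with large support}

We recall the almost simple case of \cite[Theorem 4 and Table 2]{BG}.

\begin{theorem}[Burness--Guralnick]\label{BG}
Let $H$ be an almost simple primitive permutation group with socle $S$. Assume that some nontrivial element of $H$ fixes more than one third of the points. Then $S$ is an alternating group, $M_{22}$, $U_4(2)$ or $U_4(3)$, or the action is permutation isomorphic to one of the following:
\begin{enumerate}
\item $S=L_n(2)$ or $L_n(3)$, acting on $1$-spaces;
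\item $S=\Sp_n(2)$, acting on nonzero vectors or on quadratic forms of one type;
\item $S=\Omega^\pm_n(2)$, acting on nonzero singular vectors or on nonsingular vectors;
\item $S$ is a simple orthogonal group over $\F_3$, acting on an orbit of $1$-spaces.
\end{enumerate}
\end{theorem}

In this subsection, $L$ is a component of $G$, $I=I(L)$ and $m=|I|$. The group $L$ fixes $\omega$ and the $e^k$ with $k\notin I$, so it fixes $\sum_{i\in I}e^i$. Hence
\begin{equation}\label{sumL}
\sum_{i\in I}\la xe^j,e^i\ra=\sum_{i\in I}\la e^j,xe^i\ra=256\qquad(j\in I,\ x\in L).
\end{equation}

\begin{proposition}\label{large}
If $m\ge96$, then $\bar L\cong\Sp_n(2)$ or $\Omega_n^\pm(2)$ with $n\ge8$, and all the $t_i$ are transvections of the natural module.
\end{proposition}

\begin{proof}
For $i,j\in I$, let $q_{ij}$ be the proportion of $\bar L$-conjugates of $t_i$ that commute with $t_j$. Average the second sum in \eqref{sumL} over $x\in L$. Each noncommuting pair contributes at least $4$, and the term with $i=j$ and $x=1$ is a positive contribution from a commuting pair. So $\sum_{i\in I}4(1-q_{ij})<256$. Therefore
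\begin{equation}\label{third}
\text{for every } j\in I\text{ there is } i\in I\text{ with } q_{ij}>\tfrac13 .
\end{equation}
The group $H=\bar L\la t_j\ra$ acts on the $\bar L$-class of $t_i$, and $\bar L$ is transitive on this class. Passing to a system of maximal blocks, we obtain a faithful primitive action of $H$ in which $t_j$ fixes more than one third of the points. So Theorem \ref{BG} applies for each $j$.

By Lemma \ref{support} (2), $\Aut(\bar L)$ has $2$-rank at least $7$. This excludes $M_{22}$, $U_4(2)$, $U_4(3)$, $L_4(3)$, $\Sp_6(2)$ and $\Alt_n$ for $n\le13$ (see \cite{ATLAS,GLS}). In particular we may assume that $n\ge8$ in cases (2) and (3) of Theorem \ref{BG}, and that the dimension $n$ is at least $7$ in case (4).

\emph{Alternating groups.} Let $\bar L=\Alt_n$ with $n\ge14$. An involution of $\Sym_n$ with at least three transpositions has an $\Alt_n$-conjugate such that the product of the two has order $7$. To see this, use a path on $7$ points if the involution has a fixed point, and a cycle on $14$ points otherwise. So each $t_i$ moves at most four points. If $t_i$ and $t_j$ shared a transposition $(k\,l)$, both would invert $(k\,l\,l')$ for a common fixed point $l'$. So each transposition occurs in at most one $t_i$.

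Let $\Delta$ be the set of points moved by one of the $t_i$. It is invariant under the abelian group $\la t_i\mid i\in I\ra$, and at most $\binom42=6$ of the $t_i$ act nontrivially on it. A nontrivial character of the group induced on $\Delta$ contradicts Lemma \ref{support} (3).

\emph{The involution $t_j$ in characteristic $2$.} We show that $t_j$ is a transvection. If it is not, its fixed vectors lie in a subspace $U$ of codimension $2$ in $\F_2^n$. Then it fixes fewer than a quarter of the nonzero vectors.

Let $Q$ be a nondegenerate quadratic form with polar form $B$, and let $n\ge8$. Then
\[
\Bigl|\sum_{v\in U}(-1)^{Q(v)}\Bigr|=\frac14\Bigl|\sum_{w\in U^\perp}\sum_{v\in\F_2^n}(-1)^{Q(v)+B(v,w)}\Bigr|\le2^{n/2}.
\]
So $Q$ takes each value at most $2^{n-3}+2^{n/2-1}$ times on $U$, and at least $2^{n-1}-2^{n/2-1}$ times on $\F_2^n$. The ratio of these numbers is at most $\frac13$, which disposes of case (3). For the action on quadratic forms, take for $Q$ a form fixed by $t_j$. The forms with polar form $B$ are the $Q+B(v,\cdot)^2$. The type of such a form is determined by $Q(v)$, and $t_j$ fixes it if and only if it fixes $v$. So the same estimate applies. Hence $t_j$ is a transvection.

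\emph{The involution $t_j$ in characteristic $3$.} We show that $t_j$ is the image of a reflection, that is, of an involution whose $(-1)$-eigenspace has dimension $1$. Since $t_j$ fixes a $1$-space, it lifts to a linear involution. Suppose that both eigenspaces have dimension at most $n-2$.

For $L_n(3)$, fewer than $2/9$ of the $1$-spaces are then fixed. In the orthogonal case, a nondegenerate quadratic form on $\F_3^k$ takes each value $3^{k-1}+\delta$ times, where $|\delta|\le2\cdot3^{k/2-1}$. The eigenspaces are either nondegenerate, or totally singular of dimension $n/2$. So, among at least $3^{n-1}-2\cdot3^{n/2-1}-1$ nonzero vectors of the given norm, the eigenspaces contain at most
\[
2(3^{n-3}+2\cdot3^{n/2-2})\quad\text{or}\quad 2\cdot3^{n/2},
\]
respectively. For $n\ge7$ this is less than one third. Hence $t_j$ is the image of a reflection.

\emph{Conclusion.} The notions of transvection and reflection do not depend on the identification of $\bar L$ with a classical group, except when $\bar L=P\Omega_8^+(q)$. In that case the transvections or reflections of the three natural modules map to the three transpositions of the quotient $\Sym_3$ of $\Aut(\bar L)$. Since the $t_j$ commute, they all belong to the same natural module.

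In characteristic $3$, the reflections that lift the $t_i$ commute, because $n\ge3$. Each of them therefore acts trivially on the axes of the others. The quotient of the characters afforded by two of the axes is a character of $\la t_i\mid i\in I\ra$ that equals $-1$ on exactly two of the $t_i$. This contradicts Lemma \ref{support} (3).

Finally, $L_n(2)$ has $(2^n-1)(2^{n-1}-1)$ transvections, and $2^{2n-3}-2^{n-1}+1$ of them commute with a given one. This proportion is less than $\frac13$ for $n\ge3$, contrary to \eqref{third}. Only $\Sp_n(2)$ and $\Omega^\pm_n(2)$ remain.
\end{proof}

\begin{notation}\label{NS}
Assume that $m\ge96$. Let $B$ be the symplectic form on the natural module of $\bar L$, and let $Q$ be the quadratic form in the orthogonal case. Call a vector $w$ \emph{admissible} if $w\ne0$ in the symplectic case, and if $Q(w)=1$ in the orthogonal case. The transvections $v\mapsto v+B(v,w)w$ with $w$ admissible form one $\bar L$-class. Let $S$ be the set of the $m$ centers of the $t_i$. Its span $W$ is totally isotropic, of dimension $k\ge7$. For a linear form $\varphi$ on $W$, put
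\[
N(\varphi)=|\{v\in S\mid\varphi(v)=1\}|.
\]
Let $\Phi$ be the set of nonzero linear forms on $W$, from which we remove the linear form $Q|_W$ in the orthogonal case.
\end{notation}

Every $\varphi\in\Phi$ is the restriction of $B(w,\cdot)$ for an admissible $w$. In the orthogonal case this holds because replacing $w$ by $w+v$, $v\in W$, changes $Q(w)$ by $Q(v)+\varphi(v)$. Counting pairs $(\varphi,v)$, we find
\begin{equation}\label{mean}
\frac1{|\Phi|}\sum_{\varphi\in\Phi}N(\varphi)=
\begin{cases}
2^{k-1}m/(2^k-1)&\text{in the symplectic case},\\
m/2&\text{in the orthogonal case}.
\end{cases}
\end{equation}

\begin{proposition}\label{bound}
We have $m\le128$. If $m=128$, then $\bar L\cong\Omega^+_{16}(2)$ and $S$ is an affine space of dimension $7$.
\end{proposition}

\begin{proof}
We may assume that $m\ge96$. The transvection with admissible center $w$ is induced by $\tau_f$ for some $L$-conjugate $f$ of a vector $e^j$. It fails to commute with exactly $N(B(w,\cdot)|_W)$ of the $t_i$. By \eqref{sumL}, this number is at most $64$. So \eqref{mean} gives $m\le128$.

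Let $m=128$. Then we are in the orthogonal case, and $N(\varphi)=64$ for all $\varphi\in\Phi$. So the Fourier transform of the indicator function of $S$ on $W$ is supported on $\{0,Q|_W\}$. Hence $S=\{v\in W\mid Q(v)=1\}$ and $k=8$.

Choose $w$ with $B(w,\cdot)|_W=Q|_W$. Since $N(Q|_W)=128$, all vectors of $w+W^\perp$ are singular. This means that $Q(v)=B(w,v)$ for $v\in W^\perp$. So $Q$ is linear on $W^\perp$, which is therefore totally isotropic. Thus $W^\perp=W$ and $n=16$. The kernel of $Q|_W$ and the vector $w$ span a totally singular subspace of dimension $8$, so $Q$ has plus type.
\end{proof}

Combining Propositions \ref{odd}, \ref{disjoint} and \ref{bound}, we obtain the first main theorem.

\begin{theorem}\label{ThmA}
Let $V$ be a holomorphic framed VOA with $V_1=0$, and let $L_1,\dots,L_s$ be the components of $G=\Aut(V)$.
\begin{enumerate}
\item $G$ has no nontrivial normal subgroup of odd order. So its generalized Fitting subgroup is $O_2(G)L_1\cdots L_s$.
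\item For every Virasoro frame, the supports $I(L_1),\dots,I(L_s)$ are nonempty and pairwise disjoint, and each has at most $128$ elements. If $|I(L_k)|=128$, then $L_k/Z(L_k)\cong\Omega_{16}^+(2)$.
\item The groups $L_k/Z(L_k)$ belong to a finite set of simple groups that is independent of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (3) remains to be proved. For a component $L$, let
\begin{equation}\label{UL}
U(L)=\{v\in V\mid e^j_{(1)}v=0\text{ for all } j\notin I(L)\}
\end{equation}
be the commutant of the part of the frame fixed by $L$. It is a unitary VOA of CFT type, hence simple, and it is framed by the $e^i$ with $i\in I(L)$. Its weight one space is zero, and $L$ acts on it nontrivially. So $\bar L$ is a section of $\Aut(U(L))$. By (2) and Theorem \ref{basic} (3), (4), there are only finitely many possibilities for $U(L)$, and each has a finite automorphism group.
\end{proof}

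\section{Framed analogues of the moonshine VOA}

In this section, we assume that $O_2(G)=1$. By Theorem \ref{ThmA} (1), the components $L_1,\dots,L_s$ are then simple, their product is direct, and its centralizer in $G$ is trivial. Since $\tau_i\ne1$, the supports $I_k=I(L_k)$ form a partition of $\{1,\dots,r\}$.

\subsection{Tensor product decomposition}

Put $U^k=U(L_k)$ as in \eqref{UL}.

\begin{proposition}\label{tensor}
Each $U^k$ is holomorphic, and $V\cong U^1\otimes\dots\otimes U^s$. The group $\Aut(U^k)$ is almost simple with socle $L_k$.
\end{proposition}

\begin{proof}
Let $(C',D')$ be the structure codes of $U^k$. Then $C'$ consists of the words of $C$ supported on $I_k$. Let $\xi\in D'^\perp$. The element $\tau_\xi$ acts trivially on $U^k$, so it fixes $xe^i$ for all $x\in L_k$ and $i\in I_k$. It therefore commutes with the elements $\tau_{xe^i}\tau_i$, which generate $L_k$. It also centralizes the other components, because $\xi$ is supported on $I_k$. Hence $\tau_\xi=1$ and $\xi\in D^\perp=C$. Thus $C'=D'^\perp$, and $U^k$ is holomorphic by Theorem \ref{basic} (1).

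The $U^k$ commute with each other, and their conformal vectors add up to $\omega$. So $V$ is a direct sum of copies of the holomorphic VOA $U^1\otimes\dots\otimes U^s$. Since $\dim V_0=1$, there is only one copy.

For $l\ne k$, the group $L_k$ fixes the frame of $U^l$ pointwise. By Theorem \ref{basic} (2), it acts trivially on $U^l$. So $L_k\subset\Aut(U^k)\subset G$. The group $\Aut(U^k)$ centralizes the $L_l$ with $l\neq k$. Hence it normalizes $L_k$ and acts faithfully on it.
\end{proof}

\subsection{Central charges of the factors}

\begin{lemma}\label{exact}
If $|I_k|\ge96$, then $|I_k|=128$, $\Aut(U^k)\cong O^+_{16}(2)$, and the code $D'$ of $U^k$ is equivalent to $\RM(2,7)$.
\end{lemma}

\begin{proof}
We use Notation \ref{NS} with $L=L_k$. By Propositions \ref{tensor} and \ref{large}, the group generated by $L$ and the $\tau_i$, $i\in I_k$, is $\Sp_n(2)$ or $O_n^\pm(2)$, and the $\tau_i$ are transvections in it. By Proposition \ref{inj}, the admissible vectors $w$ correspond bijectively and equivariantly to Ising vectors $f_w$, and the frame of $U^k$ corresponds to $S$.

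By Witt's theorem, the type of $(f_v,f_w)$ for $v\ne w$ depends only on $B(v,w)$. The frame shows that the type is $2B$ when $B(v,w)=0$. When $B(v,w)=1$ it is $3A$ or $3C$. Since $13$ does not divide $256$, equation \eqref{sumL} shows that it is $3C$ and that $N(\varphi)=64$ for every $\varphi\in\Phi$.

In the symplectic case, \eqref{mean} now gives $m=128-2^{7-\dim W}$, so $m=127$. This is impossible, since $16$ divides $m$ by Theorem \ref{basic} (5). In the orthogonal case, \eqref{mean} gives $m=128$. By Proposition \ref{bound}, $L\cong\Omega_{16}^+(2)$ and $S$ is an affine space of dimension $7$. As $O^+_{16}(2)=\Aut(L)$, we get $\Aut(U^k)\cong O_{16}^+(2)$.

For $\xi\subset S$, the product of the transvections with centers in $\xi$ is the map $w\mapsto w+\sum_{v\in\xi}B(w,v)v$. It is trivial if and only if $\sum_{v\in\xi}\varphi(v)\varphi'(v)=0$ for all linear forms $\varphi,\varphi'$ on $W$. The restrictions to $S$ of the products $\varphi\varphi'$ span the polynomial functions of degree at most $2$. Hence $D'\cong\RM(2,7)$.
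\end{proof}

By Proposition \ref{tensor}, Lemma \ref{exact} and Theorem \ref{basic} (4), (5), we obtain the second main theorem.

\begin{theorem}\label{ThmB}
Let $V$ be a holomorphic framed VOA with $V_1=0$ such that $\Aut(V)$ has no nontrivial normal $2$-subgroup. Then $V$ is a tensor product of holomorphic framed VOAs $U$ with almost simple automorphism groups. Each factor $U$ satisfies one of the following:
\begin{enumerate}
\item $U\cong V^\natural$;
\item $U$ has central charge $32$ or $40$;
\item $U$ has central charge $64$, $\Aut(U)\cong O^+_{16}(2)$, and the $\frac1{16}$-code of every Virasoro frame of $U$ is equivalent to $\RM(2,7)$.
\end{enumerate}
In particular, there are only finitely many possible factors.
\end{theorem}

\begin{corollary}
Let $V$ be a holomorphic framed VOA with $V_1=0$.
\begin{enumerate}
\item If $\Aut(V)$ is a simple group, then $V$ has central charge at most $40$.
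\item If $V$ has central charge at least $48$ and is not a tensor product of two VOAs of positive central charge, then either $\Aut(V)$ has a nontrivial normal $2$-subgroup, or $V$ has central charge $64$ and $\Aut(V)\cong O^+_{16}(2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\tau_i$ are distinct involutions, so a simple group $\Aut(V)$ is nonabelian. Then $O_2(G)=1$ and $s=1$. Since $O^+_{16}(2)$ is not simple, (1) follows from Theorem \ref{ThmB}. Part (2) is immediate from the same theorem.
\end{proof}

\begin{remark}
The hypothesis $O_2(G)=1$ cannot be dropped from Theorem \ref{ThmB}. The Barnes--Wall orbifold of \cite{Sh} is not a nontrivial tensor product, and its automorphism group $2^{27}.E_6(2)$ is not almost simple. Also, the counting argument for the bound $128$ is exact. In $O^+_{16}(2)$, with $S$ as in Proposition \ref{bound}, every transvection with center outside $S$ fails to commute with exactly $64$ of the $t_i$, and the weights of $\RM(2,7)$ are divisible by $8$.
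\end{remark}

\end{document}
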